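\documentclass[10pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{expl}[thm]{Example}

\numberwithin{equation}{section}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\RR}{\mathbb{R}}
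\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Ch}{\mathrm{Ch}\,}
\newcommand{\trf}{\mathrm{trf}}
\newcommand{\TOP}{\mathrm{TOP}}
\newcommand{\hAut}{\mathrm{hAut}}
\newcommand{\GTOP}{\mathrm{G/TOP}}
\newcommand{\cofiber}{\mathrm{cofiber}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[Structure Spaces of Representations and the Fourier Transform]
{The Structure Spaces of Representations of Finite Groups and the
Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a real representation $V$ of a finite group $G$, let $F(V)$ be its
equivariant structure space relative to the singular set. Joins make
$F$ a functor of $V$, but they do not act on the surgery exact
sequence. For $G=\ZZ/2$, Macko and Weiss found a second sequence on
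which they do act. We find such a sequence for every finite group and
every representation. It presents the algebraic model of $F(V)$ as the
cofiber of an assembly map to the $L$-theory of $\ZZ G$. The source is
the homology of the unit sphere with coefficients in $L$-theory twisted
by the antipodal map. No prime is inverted. The two sequences are
exchanged by the Fourier--Sato transform. The main application is an
integral formula for the homotopy groups of the stable equivariant
analogue of $\GTOP$, formed with honest homeomorphisms relative to the
singular set, for groups of even as well as odd order. We also obtain an
exact sequence for the bounded transfer of Hambleton and Pedersen.
\end{abstract}

\maketitle

\section{Introduction}

This paper takes up the program of \cite{Ma} and \cite{MW}. There the
block structure space of a real projective space is made into a functor
of the underlying vector space, by means of Wall's join construction.
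The purpose is to let the dimension go to infinity, and so to reach the
stable group of $\ZZ/2$-equivariant homeomorphisms. We do this for an
arbitrary finite group $G$ and for all its representations, free or not.

Representations are real, orthogonal and finite dimensional. Let $V$ be
one, and let $Z\subset V$ be a nonempty $G$-invariant finite union of
linear subspaces. We call $(V,Z)$ \emph{admissible} if $G$ acts freely
on $V\smallsetminus Z$, and the subspaces have codimension $\ge 3$ and
contain a common trivial representation $\RR^3$. The main example, for
$G\ne1$, is a multiple $j\rho$ of the regular representation with
$j\ge3$, together with its singular set.

For compact $P$, a self-map of $V\times P$ is \emph{strict} if it is
proper and equivariant, is the identity on $Z\times P$, and preserves
the complement of $Z\times P$. Let $\TOP(V,Z)$ be the group of strict
homeomorphisms of $V$. Let $\hAut(V,Z)$ be the monoid of strict maps
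which are invertible up to strict homotopy. Face preserving strict maps
of $V\times\Delta^k$ give block versions, and our structure space is
\[
F^g(V,Z)=\widetilde{\hAut}(V,Z)/\widetilde{\TOP}(V,Z).
\]
The \emph{join} with a representation $W$ is the product with $\id_W$.
It maps $F^g(V,Z)$ to $F^g(V\oplus W,Z')$ for any admissible
$Z'\subset Z\times W$. We omit $Z$ when it is the singular set. These
relative groups are the building blocks of the full equivariant
homeomorphism group of $V$. By isotopy extension \cite{Si}, that group
has a finite filtration whose layers are unions of components of the
groups $\TOP(V^H,\bigcup_{K\supsetneq H}V^K)$, formed for the Weyl
groups $N_GH/H$.

For a single $V$, stratified surgery \cite{Wb}, \cite{CWY} describes the
structure space by a spectrum $F^a(V)$ in a cofiber sequence
\begin{equation}\label{old}
\Omega^n\bL(S(V);w)\lra\Omega^n\bL(\ZZ G;w)\lra F^a(V).
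\end{equation}
Here $n=\dim V$, the orientation character of $V$ is $w$, and the first
map is equivariant assembly for the unit sphere $S(V)$. All $L$-theory
in this paper is quadratic and $4$-periodic, with decoration
$\langle-\infty\rangle$. Both $n$ and $w$ change with $V$, and the join
does not act on the first two terms. So \eqref{old} gives no description
of the colimit over $V$.

Our replacement uses the group $\Gh=G\times\{1,\tau\}$. Write $V^-$ for
$V$ with $\tau$ acting by $-1$. In section~\ref{algebraic} we extend
equivariant $L$-homology to a homology theory $X\mapsto\bL(X)$ on
$\Gh$-spaces, in which $\tau$ twists the duality. Its value on an orbit
$\Gh/K$ is as follows.
\begin{itemize}
\item If $K\subset G$, it is zero.
\item If $(g,\tau)\in K$ and $H=K\cap G$, it is the $L$-theory of forms
on free $\ZZ H$-modules with values in the bimodule $\ZZ[gH]$, with the
involution $a\mapsto a^{-1}$ on the coset $gH$.
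\end{itemize}
In particular $\bL(\pt)=\bL(\ZZ G)$. Let $\sF$ be the family of
subgroups of $\Gh$ which do not contain $\tau$, and let $E\sF$ be its
classifying space. The main result is the following.

\begin{mainthm}\label{one}
Let $G$ be a finite group, $(V,Z)$ an admissible pair and $k\ge1$. There
are isomorphisms, compatible with joins,
\begin{align*}
\pi_kF^g(V,Z)
&\cong\colim_j\,\pi_k(\hAut/\TOP)(V\oplus\RR^j,Z\times\RR^j)\\
&\cong\pi_k\,\cofiber\big[\,\bL(S(V^-))\to\bL(\ZZ G)\,\big].
\end{align*}
For $G\ne1$ they give in the limit
\[
\colim_j\,\pi_k\big(\hAut(j\rho)/\TOP(j\rho)\big)
\cong\pi_k\,\cofiber\big[\,\bL(E\sF)\to\bL(\ZZ G)\,\big].
\]
\end{mainthm}

The last formula concerns honest homeomorphisms. It is the equivariant
counterpart of $\pi_k(\GTOP)\cong L_k(\ZZ)$. It comes from a statement
about spectra, which has no hypothesis on $V$.

\begin{mainthm}\label{two}
For every finite group $G$ and every representation $V$ there is a
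cofiber sequence
\[
\bL(S(V^-))\lra\bL(\ZZ G)\lra F^a(V).
\]
It is natural for equivariant isometric embeddings. These act by
inclusion of spheres on the first term, by the identity on the second,
and by the join on the third.
\end{mainthm}

The reason for Theorem~\ref{two} is that $F^a(V)$ is the $L$-theory of
conic constructible sheaves on $V$. The Fourier--Sato transform turns
the duality which occurs there into Verdier duality composed with the
antipodal map. In doing so it absorbs both $n$ and $w$, and it turns the
join into extension by zero. Here are three consequences.

\begin{maincor}\label{susp}
If no element of $G$ has the eigenvalue $-1$ on $W$, then the join
$F^a(V)\to F^a(V\oplus W)$ is an equivalence for every $V$. If $G$ has
odd order, then $F^a(V)\simeq\bL(\ZZ G)$ for every $V$.
\end{maincor}

\begin{maincor}\label{tower}
The functor $F^a$ is the top of a finite natural tower whose bottom is
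constant. The layers are indexed by the conjugacy classes of surjections
$\chi\colon H\to\{\pm1\}$ with $H\subset G$, and have the form
\[
V\longmapsto\big(S^{V_\chi}\wedge\mathbf\Theta_\chi\big)_{hN_\chi},
\qquad V_\chi=\{v\in V\mid hv=\chi(h)v\text{ for all }h\in H\}.
\]
Here $N_\chi$ is the Weyl group in $\Gh$ of the graph of $\chi$, and the
$N_\chi$-spectrum $\mathbf\Theta_\chi$ does not depend on $V$.
\end{maincor}

\begin{maincor}\label{transfer}
For every representation $W$, the bounded transfer of
\textup{\cite{HP1}} fits into a long exact sequence
\[
\cdots\to\pi_k\bL(S(W^-))\to L_k(\ZZ G)\xrightarrow{\trf_W}
L_{k+\dim W}(\sC_{W,G}(\ZZ))\to\pi_{k-1}\bL(S(W^-))\to\cdots.
\]
\end{maincor}

The layers in Corollary~\ref{tower} have the shape of the homogeneous
functors of orthogonal calculus \cite{We}. For $G=\ZZ/2$ there is one
layer, and Theorem~\ref{two} becomes the two-stage decomposition of
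Macko and Weiss; see Example~\ref{ex-two}. Other special cases are
older. For a nontrivial $V$ of dimension one, Theorem~\ref{two} is the
exact sequence of one-sided codimension one surgery \cite[12C]{Wa},
\cite{Ra3}. For groups of odd order, stability under joins goes back to
Wall \cite[14E]{Wa} and to Madsen and Rothenberg \cite{MR1},
\cite{MR2}, who used it to study equivariant automorphism groups and
transversality. Hambleton and Pedersen \cite{HP2} showed that the kernel
of the bounded transfer decides nonlinear similarity problems, and
studied that kernel for cyclic groups. We know of no earlier integral
description of joins for general representations of groups of even
order.

We use the Fourier--Sato transform as developed in \cite[\S3.7]{KS},
where its relation to Verdier duality can also be found. The description
of $L$-homology by self-dual sheaves goes back to Ranicki \cite{Ra1};
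see also \cite{Wo} and \cite{Lu}. Our comparison with geometry is made
on homotopy groups in positive degrees. We do not compute the mapping
spaces $\hAut(V,Z)$, nor the extensions between the layers of the full
homeomorphism group.

In section~\ref{proof} we deduce the results above from four theorems A,
B, C and D. Section~\ref{overview} lists what we take from the
literature. The homology theory $\bL$ and the functor $F^a$ are defined
in section~\ref{algebraic}. Section~\ref{fourier} proves Theorem A,
which is the central step. Section~\ref{bounded} proves Theorem B, and
section~\ref{geometric} proves Theorems C and D.

\section{Proof of Theorems 1 and 2}\label{proof}

The spectrum $\bL(X)$ is also defined for noncompact $X$, where it is a
locally finite homology theory. We write $L^G_*(Y)$ for the equivariant
bounded $L$-groups of a metric $G$-space $Y$.

\begin{letterthm}\label{A}
There is an equivalence $\bL(V^-)\to F^a(V)$, natural in $V$. It takes
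the map induced by the inclusion $V\subset V\oplus W$ to the join.
\end{letterthm}

\begin{letterthm}\label{B}
There are isomorphisms $\pi_kF^a(V)\cong L^G_{k+\dim V}(V)$ which take
the join with $W$ to the bounded transfer $\trf_W$.
\end{letterthm}

\begin{letterthm}\label{C}
For admissible $(V,Z)$ and $k\ge1$ there are isomorphisms
\[
\theta\colon\pi_kF^g(V,Z)\lra L^G_{k+\dim V+1}(V\oplus\RR)
\]
which take the join with $W$ to $\trf_W$.
\end{letterthm}

\begin{letterthm}\label{D}
The inclusions $\TOP\to\widetilde\TOP$ and $\hAut\to\widetilde\hAut$,
evaluated on the pairs $(V\oplus\RR^j,Z\times\RR^j)$, become weak
equivalences in the colimit over $j$.
\end{letterthm}

\begin{proof}[Proof of Theorem~\ref{two}]
Identify $V^-$ radially with the interior of its unit disc $D(V^-)$.
Proposition~\ref{homology} gives a natural cofiber sequence
\[
\bL(S(V^-))\to\bL(D(V^-))\to\bL(V^-)
\]
whose middle term is naturally equivalent to $\bL(\pt)$. Now apply
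Theorem~\ref{A}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{susp} and~\ref{transfer}]
If $(g,\tau)$ fixes $(v,w)\in V^-\oplus W^-$, then $gw=-w$. So under the
hypothesis of Corollary~\ref{susp}, all relative cells of the pair
$(S(V^-\oplus W^-),S(V^-))$ have isotropy groups contained in $G$. The
theory $\bL$ vanishes on such cells. For Corollary~\ref{transfer}, note
that by naturality the second map in Theorem~\ref{two} is the join
$F^a(0)\to F^a(V)$, and use Theorem~\ref{B}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
By Theorems~\ref{C} and~\ref{B} and Corollary~\ref{susp},
\[
\pi_kF^g(V,Z)\cong\pi_kF^a(V\oplus\RR)\cong\pi_kF^a(V),
\]
compatibly with joins. In particular, joins with trivial representations
induce isomorphisms on $\pi_kF^g$. So the first statement follows from
Theorems~\ref{D} and~\ref{two}. For the second we pass to the colimit,
noting that $j\rho\oplus\RR^i\subset(j+i)\rho$. A subgroup in $\sF$ is
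the graph of a homomorphism $H\to\{1,\tau\}$ with $H\subset G$, so it
fixes a nonzero vector in $\rho^-$. The element $\tau$ fixes none. Hence
the union of the spheres $S(j\rho^-)$ is a model for $E\sF$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{tower}]
Choose families $\sF_0\subset\dots\subset\sF_r=\sF$, where $\sF_0$
consists of the subgroups of $G$ and each step adds one conjugacy class.
Let $\widetilde E\sF_i$ be the cofiber of $E\sF_{i+}\to S^0$, and put
\[
T_i(V)=\widetilde\bL(S^{V^-}\wedge\widetilde E\sF_i).
\]
Then $T_0\simeq F^a$ by Theorem~\ref{two}, because $\bL$ vanishes on
cells with isotropy in $\sF_0$. The functor $T_r$ is constant, because
$\tau$ fixes no nonzero vector of $V^-$.

Suppose that step $i$ adds the graph $K$ of $\chi$. The fiber of
$T_{i-1}(V)\to T_i(V)$ is $\widetilde\bL(X)$ for
$X=S^{V^-}\wedge E\sF_{i+}\wedge\widetilde E\sF_{i-1}$. The fixed sets
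of $X$ are contractible except at the conjugates of $K$, and
$X^K\simeq S^{V_\chi}$. Taking $K$-fixed points identifies the homotopy
theory of such pointed $\Gh$-spaces with that of pointed spaces with
$N_\chi$-action and underlying equivalences. As $\widetilde\bL$
preserves homotopy colimits, we get
$\widetilde\bL(X)\simeq(X^K\wedge\mathbf\Theta_\chi)_{hN_\chi}$, where
$\mathbf\Theta_\chi$ is the value for $X^K=N_{\chi+}$. Explicitly,
\[
\mathbf\Theta_\chi=\cofiber\big[\,\bL(\Gh\times_KE\sP)\to\bL(\Gh/K)\,\big],
\]
with $\sP$ the family of proper subgroups of $K$.
\end{proof}

\begin{expl}\label{ex-two}
Let $G=\ZZ/2$ and $V^G=0$. Then $G$ acts freely on $S(V^-)$, and $\tau$
acts trivially on the quotient $\RR P(V)$. Direct image to the quotient
is an equivalence on the $L$-theory of each orbit, by
Example~\ref{orbits}. So Theorem~\ref{two} reads
\[
\RR P(V)_+\wedge\bL(\ZZ)\lra\bL(\ZZ[\ZZ/2])\lra F^a(V).
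\]
This is a decomposition with the two layers found in \cite{MW}, and it
shows that the homology layer is untwisted.
\end{expl}

\section{Overview of algebraic and bounded surgery}\label{overview}

Nothing in this section is new.

\medskip\noindent\textbf{Categories with duality.}
We follow \cite{CDH1}. A \emph{duality} on a small stable
$\infty$-category $\sC$ is a symmetric bilinear functor $B$ from
$\sC^{\mathrm{op}}\times\sC^{\mathrm{op}}$ to spectra, of the form
$B(x,y)=\hom(x,Dy)$ for an equivalence
$D\colon\sC^{\mathrm{op}}\to\sC$. We always use the quadratic Poincar\'e
structure $x\mapsto B(x,x)_{h\ZZ/2}$. If $G$ acts on $(\sC,B)$, then the
homotopy orbit category $\sC_{hG}$ inherits a duality. It is generated
by the objects of $\sC$, with mapping spectra $\bigoplus_g\hom(x,gy)$.
Let $\bL_G(\sC)$ be the $L^{\langle-\infty\rangle}$-spectrum of
$\sC_{hG}$.

The functor $L^{\langle-\infty\rangle}$ is Karoubi localizing and
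bordism invariant \cite[Main theorem]{CDH4}. Homotopy orbits preserve
full embeddings and Verdier quotients. Together with the isotropic
decomposition theorem of \cite{CDH2}, this gives the following.
\begin{itemize}
\item[(L1)] If $\sA\subset\sC$ is a full stable subcategory invariant
under $G$ and $D$, then $\bL_G(\sA)\to\bL_G(\sC)\to\bL_G(\sC/\sA)$ is a
cofiber sequence.
\item[(L2)] Suppose that $B$ vanishes on $\sA\times\sA$ for a
$G$-invariant full stable subcategory $\sA$, and that $\sA$ and $D\sA$
generate $\sC$. Then $\bL_G(\sC)\simeq0$.
\end{itemize}
For an additive category $\sB$ with involution, let $\Ch\sB$ be the
$\infty$-category of its finite chain complexes. The groups $L^h_*(\sB)$
agree with the $L^{\langle-\infty\rangle}$-groups of $\Ch\sB$ if the
nonconnective $K$-groups vanish in degrees $\le0$; see \cite{CDH4}.

\medskip\noindent\textbf{Constructible sheaves.}
For a locally compact semialgebraic set $X$, let $\sC(X)$ be the
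$\infty$-category of bounded complexes of sheaves of abelian groups
whose cohomology is locally constant and finitely generated on the
pieces of a finite semialgebraic partition. We call its objects sheaves,
and all functors are derived. The six operations for semialgebraic maps
preserve these categories, and Verdier duality $\mathbb D$ is an
equivalence on them. See \cite{KS} and \cite{Sch}, and \cite{Vo} for the
$\infty$-categorical formalism. We often use the following case of
proper base change.
\begin{itemize}
\item[(H)] If every nonempty fiber of $q$ is a closed half-space of
positive dimension, then $q_!q^*=0$.
\end{itemize}
A semialgebraic map $r\colon Q\to X\times X$ defines a pairing
\[
\langle E,E'\rangle_Q=\Gamma_c\big(Q;r^*(E\boxtimes E')\big)
\simeq\Gamma_c\big(X\times X;(E\boxtimes E')\otimes r_!\ZZ\big).
\]
Let $G\times\ZZ/2$ act on $X\times X$ by a diagonal action and the
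switch. If $r$ is equivariant, then $r_!\ZZ$ is an equivariant sheaf, so
the pairing is coherently $G$-invariant and symmetric. A closed
invariant subset $Q'\subset Q$ gives a map of equivariant sheaves, and
hence a cofiber sequence of such pairings
\begin{equation}\label{restrict}
\langle E,E'\rangle_{Q\smallsetminus Q'}\lra\langle E,E'\rangle_Q\lra
\langle E,E'\rangle_{Q'}.
\end{equation}

\medskip\noindent\textbf{Bounded surgery.}
Let $Y$ be a closed invariant subset of a representation. The objects of
$\sB(Y)$ are the free abelian groups $A=\bigoplus_{y\in Y}A_y$ which
have finite rank over bounded sets. The morphisms are the matrices whose
$(x,y)$-entry is zero when $|x-y|$ exceeds some bound. The involution is
transposition. Put
\[
L^G_m(Y)=\pi_m\bL_G(\Ch\sB(Y)),
\]
twisted by an orientation character which we leave out of the notation.
These are the $L$-groups of the category $\sC_{Y,G}(\ZZ)$ of \cite{HP1}.
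The \emph{bounded transfer}
$\trf_W\colon L^G_m(Y)\to L^G_{m+\dim W}(Y\times W)$ is the tensor
product with the symmetric Poincar\'e complex of $W$, for an invariant
triangulation with simplices of bounded size.

Let $\sO P$ be the open cone on a compact $G$-polyhedron $P$. The
equivariant bounded $K$- and $L$-groups of $\sO P$ are reduced
equivariant homology groups of the suspension of $P$, with coefficients
the $K$- and $L$-theory of the rings $\ZZ H$ \cite{HP1}, \cite{HP2}.
Since $K_i(\ZZ H)=0$ for $i<-1$ \cite{Ca}, the $K$-groups of a cone with
a trivial factor $\RR^3$ vanish in degrees $\le1$. For such cones
decorations do not matter. We use three geometric facts. Manifolds are
topological, and maps are equivariant.

\begin{itemize}
\item[(B1)] Let $N$ be an $m$-manifold with free $G$-action and a proper
control map to a cone $Y$. Consider a proper degree one normal map to
$N$ which is a bounded homotopy equivalence on the boundary. It has a
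surgery obstruction in $L^G_m(Y)$. This is cobordism invariant, additive
under gluing, natural in $Y$, and zero for bounded homotopy
equivalences. There is a relative version for pairs of cones. Crossing
with $W$ changes the obstruction by $\trf_W$. See \cite{FP}, \cite{HP1},
\cite{HP2}; the product formula is that of \cite[\S8]{Ra2}.

\item[(B2)] Let $(\bar U,\Sigma)$ be a compact polyhedral $G$-pair.
Suppose that $U=\bar U\smallsetminus\Sigma$ is a dense, simply connected
manifold of dimension $m\ge6$ with free action, and is locally connected
and locally simply connected at every point of $\Sigma$. Suppose that
the equivariant bounded $K$-groups of $\sO\Sigma$ vanish in degrees
$\le1$. Then $h$-cobordisms on $U$ controlled at $\Sigma$ are trivial,
and there is a surgery exact sequence
\[
\sN(U\times I)\to L^G_{m+1}(\sO\Sigma)\to\sS(U)\to\sN(U)\to
L^G_m(\sO\Sigma).
\]
Here $\sN$ denotes the normal invariants of the orbit manifold and $\sS$
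the structures controlled at $\Sigma$, both relative to the boundary.
There is also the usual sequence for triads.

\item[(B3)] Let $P$ be a compact $n$-manifold with free $G$-action,
$n\ge6$, and let $k\ge1$. Take a normal invariant of $P\times D^k$ which
is trivial over $P\times\partial D^k$, cross it with $[0,\infty)$, and
form its relative bounded surgery obstruction. This gives an isomorphism
\[
[(P/G)_+\wedge S^k,\GTOP]\lra L^G_{n+k+1}(\sO P,\sO\partial P).
\]
\end{itemize}

In (B2), control at $\Sigma$ means that the tracks of the homotopies
involved have diameters tending to zero as they approach $\Sigma$. For
(B2) see \cite{FP}, \cite{HP1} and \cite{Pe}. One passes from the
bounded form of the sequence to this one by letting the radial
coordinate of the control map $U\to\sO\Sigma$ grow sufficiently slowly,
as in Definition~\ref{theta} below. Statement (B3) is the bounded form
of the identification of normal invariants with $L$-homology; see
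\cite[\S18, Appendices A and C]{Ra1} and \cite{FP}.

\section{Structure spaces in the algebraic setting}\label{algebraic}

In this section $X$ is a locally compact semialgebraic set with a
semialgebraic action of $\Gh$. On a $G$-space, $\tau$ acts trivially
unless we say otherwise. A \emph{twist} $\ell$ is a $G$-module,
isomorphic to $\ZZ$ as a group and placed in a single degree.

\begin{defn}
Let $\Delta_X=\{(x,\tau x)\}\subset X\times X$. Give $\sC(X)$ the
duality
\[
B(E,E')=\hom_\ZZ\big(\langle E,E'\rangle_{\Delta_X},\ell\big),
\]
so that $DE=\tau^*\mathbb DE\otimes\ell$. We write $\bL(X;\ell)$ for
$\bL_G(\sC(X))$, and $\bL(X)$ if $\ell=\ZZ$.
\end{defn}

Direct image along proper maps and restriction to open sets preserve the
duality, so they induce maps on $\bL(-;\ell)$. For a representation $W$
we have the twist $o_W=\Gamma_c(W;\ZZ)$, which is the orientation module
in homological degree $-\dim W$. The K\"unneth formula makes pullback
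along $X\times W\to X$ duality preserving, and so gives a map
\begin{equation}\label{pull}
\pr^*\colon\bL(X;\ell)\lra\bL(X\times W;\ell\otimes o_W).
\end{equation}

\begin{prop}\label{homology}
\begin{itemize}
\item[(i)] For closed invariant $X'\subset X$ there is a cofiber
sequence $\bL(X';\ell)\to\bL(X;\ell)\to\bL(X\smallsetminus X';\ell)$.
\item[(ii)] Properly homotopic maps induce homotopic maps, and
$\bL(X\times(0,1];\ell)\simeq0$.
\item[(iii)] For the trivial representation $W=\RR$, the map
\eqref{pull} is an equivalence.
\end{itemize}
\end{prop}

\begin{proof}
Restriction to $X\smallsetminus X'$ has kernel $\sC(X')$ and has a fully
faithful left adjoint, namely extension by zero. So (i) is a case of
(L1).

Let $\sI\subset\sC(X\times[0,1])$ and $\sM\subset\sC(X\times(0,1])$
consist of the sheaves whose restriction to $X\times(0,1)$ is pulled
back from $X$. Both are invariant under the duality. Let $\sA\subset\sM$
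consist of the sheaves pulled back from $X$. By (H), the pairing
vanishes on $\sA\times\sA$. The category $D\sA$ consists of the
extensions by zero of pullbacks to $X\times(0,1)$, so $\sA$ and $D\sA$
generate $\sM$. By (L2), $\bL_G(\sM)\simeq0$.

Let $i_0,i_1\colon X\to X\times[0,1]$ be the two ends. The quotient of
$\sI$ by $i_{0*}\sC(X)$ is $\sM$. Hence $i_{0*}\colon\sC(X)\to\sI$
induces an equivalence on $\bL_G$, and so does its left inverse $\pr_*$.
Since $\pr_*$ is also left inverse to $i_{1*}$, the two ends induce
homotopic maps. This proves homotopy invariance. The inclusion $i_0$ is
a proper homotopy equivalence, so the rest of (ii) follows from (i).

Both $\sM$ and $\sC(X\times(0,1])$ now have trivial $L$-theory. Divide
both by $\sC(X\times1)$. The resulting functor is
$\pr^*\colon\sC(X)\to\sC(X\times(0,1))$, and (L1) gives (iii).
\end{proof}

Compact semialgebraic $\Gh$-sets have equivariant triangulations. By (i)
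and (ii) and induction over cells, $\bL(-;\ell)$ agrees on them with the
equivariant homology theory determined by its values on orbits, in the
sense of \cite{DL}. We use that theory to extend $\bL$ to all
$\Gh$-CW-complexes.

\begin{expl}\label{orbits}
Let $X=\Gh/K$, with base point $x$, and $\ell=\ZZ$. If $K\subset G$,
then $X$ consists of two $G$-orbits exchanged by $\tau$, and
$\bL(X)\simeq0$ by (L2). Otherwise let $(g,\tau)\in K$ and $H=K\cap G$.
Then $G$ acts transitively, and $\sC(X)_{hG}$ is generated by the
skyscraper sheaf at $x$, with endomorphism ring $\ZZ H$. The value of
$B$ on this generator is free abelian on $\{a\in G\mid ax=\tau x\}=gH$,
and the symmetry is $a\mapsto a^{-1}$. This is the description in the
introduction. If $\tau\in K$ we get the usual $L$-theory of $\ZZ H$. So
on $G$-spaces, $\bL$ is the usual equivariant $L$-homology.
\end{expl}

\begin{defn}
The algebraic structure spectrum is $F^a(V)=\bL(V;o_V)$. The join
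$F^a(V)\to F^a(V\oplus W)$ is the map \eqref{pull}.
\end{defn}

For the twist $o_V$ we have $B(E,E')=\hom(E\otimes E',\ZZ_V)$. Pullback
is symmetric monoidal, so $F^a$ is a functor on representations and
equivariant isometric embeddings. Applying Proposition~\ref{homology} to
$S(V)\subset D(V)$ gives the sequence \eqref{old}.

\section{Joins and the Fourier transform}\label{fourier}

Let $\sC^c(V)\subset\sC(V)$ consist of the \emph{conic} sheaves, those
whose restriction to $V\smallsetminus0$ is pulled back from $S(V)$.

\begin{lem}\label{conic}
The inclusion $\sC^c(V)\subset\sC(V)$ induces an equivalence on $\bL_G$,
for any twist and for $\tau$ acting by $1$ or by $-1$.
\end{lem}

\begin{proof}
Divide both categories by the sheaves supported at $0$. We obtain the
functor $\pr^*\colon\sC(S(V))\to\sC(S(V)\times(0,\infty))$. Now use (L1)
and Proposition~\ref{homology}(iii).
\end{proof}

Let $Q(V)=\{(v,\xi)\in V\times V\mid v\cdot\xi\le0\}$, with projections
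$p$ and $q$ to $v$ and $\xi$. The Fourier--Sato transform is
\[
\Phi_V=q_!\,p^*.
\]
It is an equivalence on conic sheaves \cite[Theorem 3.7.9]{KS}. Both
$\Phi_V$ and its inverse are composed of sheaf operations for
semialgebraic maps, and $Q(V)$ is $G$-invariant. So $\Phi_V$ is a
$G$-equivariant self-equivalence of $\sC^c(V)$. For quadratic $L$-theory
we need to know what it does to the pairings together with their
symmetry.

\begin{prop}\label{plancherel}
For conic $E$ and $E'$ there is a natural equivalence
\[
\langle\Phi_VE,\Phi_VE'\rangle_{\Delta_V}\simeq
\langle E,E'\rangle_{\Delta_{V^-}}\otimes o_V
\]
of $G$-equivariant symmetric pairings.
\end{prop}

\begin{proof}
Consider three closed sets of triples $(v,v',\xi)$ in
$V\times V\times V$:
\begin{align*}
Q_1&=\{\,v\cdot\xi\le0\text{ and }v'\cdot\xi\le0\,\},\\
Q_2&=\{\,(v+v')\cdot\xi\le0\,\},\\
Q_3&=\{\,v+v'=0\,\}.
\end{align*}
We map them to $V\times V$ by forgetting $\xi$. They are invariant under
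$G$ and under the switch of $v$ and $v'$, and
$Q_1\subset Q_2\supset Q_3$. So \eqref{restrict} gives maps of
equivariant symmetric pairings
\begin{equation}\label{zigzag}
\langle E,E'\rangle_{Q_1}\longleftarrow\langle E,E'\rangle_{Q_2}\lra
\langle E,E'\rangle_{Q_3}.
\end{equation}
The set $Q_1$ is the fiber product of two copies of $Q(V)$ along $q$. By
the K\"unneth formula, the left term is
$\Gamma_c(V;\Phi_VE\otimes\Phi_VE')$. The set $Q_3$ is
$\Delta_{V^-}\times V$, with the switch acting trivially on the last
factor. So the right term is
$\langle E,E'\rangle_{\Delta_{V^-}}\otimes o_V$. It remains to show that
the pairings for the two complements vanish.

The nonempty fibers of $Q_2\smallsetminus Q_3\to V\times V$ are closed
half-spaces. By (H), the right arrow in \eqref{zigzag} is an
equivalence.

The set $Q_2\smallsetminus Q_1$ is the disjoint union of two open pieces
exchanged by the switch. One of them is
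\[
\{\,0<v\cdot\xi\le-v'\cdot\xi\,\}.
\]
On this piece $v'\ne0$, so the map
$(v,v',\xi)\mapsto(v,v'/|v'|,\xi)$ is defined. The inequality imposes a
positive lower bound on $|v'|$, so the nonempty fibers of the map are
closed half-lines. Since $E'$ is conic, $E\boxtimes E'$ is a pullback
along this map. By (H) its compactly supported cohomology on the piece
is zero. The other piece is treated in the same way, using that $E$ is
conic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Apply $\hom_\ZZ(-,o_V)$ in Proposition~\ref{plancherel}. This makes
$\Phi_V$ an equivariant equivalence of categories with duality. Its
source is $\sC^c(V^-)$ with trivial twist, and its target is $\sC^c(V)$
with twist $o_V$. By Lemma~\ref{conic} it induces
$\bL(V^-)\simeq F^a(V)$.

Let $i\colon V\to V\oplus W$ be the inclusion and $\pr$ the projection
to $V$. The part of $Q(V\oplus W)$ where the first variable lies in $V$
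is $Q(V)\times W$. So base change gives
\[
\Phi_{V\oplus W}\circ i_*\simeq\pr^*\circ\Phi_V.
\]
In the same way, for $j=1,2,3$ the part of $Q_j(V\oplus W)$ over
$V\times V$ is $Q_j(V)\times W$. Hence the diagram \eqref{zigzag} for
$i_*E$ and $i_*E'$ is the diagram for $E$ and $E'$, tensored with $o_W$.
At its two ends this identification is the one which makes $\pr^*$,
respectively $i_*$, duality preserving. So the displayed equivalence is
one of equivariant duality preserving functors. All these
identifications come from equalities of spaces, which are transitive for
a chain of embeddings. This proves naturality.
\end{proof}

\section{Structure spaces in the bounded setting}\label{bounded}

A \emph{bounded sum} on $V$ is a sheaf $\bigoplus_iE_i$ with
$E_i\in\sC(V)$, subject to two conditions. The supports must form a
locally finite family of compact sets of uniformly bounded diameter. The
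cohomology sheaves must lie in a fixed finite range of degrees. Let
$\sE(V)$ be the full stable category of sheaves generated by the bounded
sums. Let $\sE_0(V)$ be generated by those for which $\Gamma(V;E_i)=0$
for all $i$.

A locally finite sum is also a product. So Verdier duality acts
termwise, and preserves both categories. We have $\sC(V)\subset\sE(V)$,
as one sees by filtering a sheaf by the skeleta of a cubical grid.

\begin{lem}\label{quotient}
The quotient $\sE(V)/\sE_0(V)$ is $\Ch\sB(V)$, as a category with
duality and $G$-action.
\end{lem}

\begin{proof}
Regard an object $A$ of $\sB(V)$ as a sum of skyscraper sheaves. For a
bounded sum $\bigoplus E_i$, choose closed balls $D_i$ of a fixed radius
which contain the supports and have centers $x_i$ in them. The maps
\[
E_i\longleftarrow\Gamma(V;E_i)\otimes\ZZ_{D_i}\lra
\Gamma(V;E_i)\otimes\ZZ_{x_i}
\]
are equivalences on global sections. So their sums are invertible in the
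quotient. The complexes $\Gamma(V;E_i)$ have finite free models in a
fixed range of degrees. Hence the objects of $\sB(V)$ generate the
quotient.

Let $A^r=\bigoplus_xA_x\otimes\ZZ_{D(x,r)}$, where $D(x,r)$ is the
closed ball of radius $r$. Restriction makes these sheaves an inverse
system over $A$, and the fiber of $A^r\to A$ lies in $\sE_0(V)$. For a
bounded sum we have
\[
\hom\Big(A^r,\bigoplus_iE_i\Big)=
\prod_{x,i}\hom\big(A_x\otimes\ZZ_{D(x,r)},E_i\big).
\]
Suppose that $\Gamma(V;E_i)=0$ for all $i$, and that the supports have
diameter $\le d$. Then a factor is zero whenever the ball misses or
contains the support. So the map from stage $r$ to stage $r+d$ is zero.
Thus the exact functor $\colim_r\hom(A^r,-)$ vanishes on $\sE_0(V)$, and
it therefore computes the maps out of $A$ in the quotient.

On an object $A'$ of $\sB(V)$ this functor takes the value
\[
\colim_r\prod_{|x-y|\le r}\mathrm{Hom}(A_x,A'_y),
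\]
the group of bounded matrices, in degree $0$. The functors $\Gamma_c$
and $\Gamma$ vanish on $\sE_0(V)$ and read off the matrix of a morphism.
This shows that composition is matrix multiplication and that Verdier
duality is transposition. So the quotient is the stable envelope
$\Ch\sB(V)$ of $\sB(V)$. The duality and the action on a stable envelope
are determined by their restrictions to the additive category.
\end{proof}

We obtain a duality preserving functor
$\alpha\colon\sC(V)\to\Ch\sB(V)$. By the choice of the centers $x_i$, it
takes $\sC(Y)$ to $\Ch\sB(Y)$ for closed semialgebraic $Y\subset V$.

\begin{proof}[Proof of Theorem~\ref{B}]
Decompose $V$ invariantly into finitely many simplicial cones, so that
the stabilizer of each cone fixes it pointwise. We show that
$\alpha\colon\sC(Y)\to\Ch\sB(Y)$ is an $L$-theory equivalence for every
nonempty union $Y$ of closed cones, every subgroup preserving $Y$, and
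every twist. We use induction on $d=\dim Y$. For $d=0$ the functor is an
equivalence of categories.

Let $d>0$ and let $Y'$ be the $(d-1)$-skeleton of $Y$. The quotient
$\sC(Y)/\sC(Y')$ is the product of the categories
$\sC(\sigma)/\sC(\partial\sigma)$ over the $d$-dimensional cones
$\sigma$. The same holds for $\Ch\sB$. Indeed $\sB(Y')\subset\sB(Y)$ is
a Karoubi filtration, so the quotient is given by germs away from $Y'$
\cite{CP}; and a point of $\sigma$ within a bounded distance of another
cone is within a bounded distance of $\partial\sigma$. By (L1) and the
inductive hypothesis, it is now enough to treat $Y=\sigma$ with a
trivial action. Then both sides vanish, the source by
Proposition~\ref{homology}(ii) and the target by the Eilenberg swindle
along a ray. Taking $Y=V$ and the twist $o_V$ gives the isomorphisms of
the theorem.

It remains to identify the join. External products preserve bounded
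sums, and a product lies in $\sE_0$ if one factor does. The induced
product on the quotients is the tensor product of bounded complexes,
since this is true on the additive generators. The join is the product
with the invariant self-dual object $\ZZ_W$. Filtering by skeleta
identifies $\alpha(\ZZ_W)$ with the cochain complex $C$ of an invariant
triangulation of $W$ with simplices of bounded size. Since $W$ is
uniformly contractible, the acyclic carrier argument shows that the
endomorphism spectrum of $C$ in $\Ch\sB(W)$ is $\ZZ$, in degree $0$.
Consequently a coherent $G$-action on $C$ and an invariant symmetric
self-duality of $C$ are determined by their effect on cohomology. Here
they are the trivial action on $H^0(W)$ and evaluation on the
fundamental class. So $\alpha(\ZZ_W)$ is the symmetric Poincar\'e
complex of $W$, and the join becomes $\trf_W$.
\end{proof}

\section{Structure spaces in the geometric setting}\label{geometric}

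That equivariant structure sets are relative groups of an assembly map
is known \cite{Wb}, \cite{CWY}. We need a form of this identification in
which the effect of a join can be seen.

\subsection{The open cone invariant}
Let $T$ be a representation.

\begin{lem}\label{control}
Let $g$ be a proper degree one normal map to a free $G$-manifold $N$,
with a homotopy inverse and homotopies on the boundary. Let
$p,p'\colon N\to T$ be proper control maps for which these homotopies
are bounded. If $p(x)\cdot p'(x)\ge0$ for all $x$, then the two surgery
obstructions of $g$ in $L^G_*(T)$ agree.
\end{lem}

\begin{proof}
We have $|(1-t)p+tp'|^2\ge\frac12\min(|p|^2,|p'|^2)$ for $t\in I$. So
the linear homotopy is a proper control map on $N\times I$, and the
homotopies over $\partial N\times I$ are bounded for it. Thus
$g\times\id_I$ is a cobordism.
\end{proof}

Let $N$ be a free $G$-manifold of dimension $m$ with a map
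$c\colon N\to S(T)$. Let $f\colon M\to N$ be a proper homotopy
equivalence which is a homeomorphism on the boundary. We call $f$
\emph{small at infinity} if it has a proper homotopy inverse and proper
homotopies, relative to the boundary, with the following property: the
images under $c$ of their tracks in $N$ have diameters tending to zero
at infinity.

In that case there is a proper invariant function
$\varphi\colon N\to[1,\infty)$ such that the images of the tracks under
$\varphi c$ have bounded diameter. To construct it, exhaust $N$ by
compact invariant sets $N_i\subset\mathrm{int}\,N_{i+1}$. Choose them so
that a track which meets $N_i$ lies in $N_{i+1}$, and a track which does
not lie in $N_i$ has $c$-diameter $\le1/i$. Then let $\varphi$ take
values in $[i,i+1]$ on $N_{i+1}\smallsetminus N_i$. One function can be
made to serve finitely many sets of data.

\begin{defn}\label{theta}
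Let $\theta(f,c)\in L^G_{m+1}(T)$ be the surgery obstruction of
\[
f\times\id\colon M\times[0,\infty)\lra N\times[0,\infty)
\]
for the control map $(x,t)\mapsto(t+\varphi(x))\,c(x)$.
\end{defn}

On the boundary this normal map is a bounded homotopy equivalence, so
(B1) applies. By Lemma~\ref{control}, the obstruction does not depend on
the choices. It is invariant under cobordisms of such pairs $(f,c)$,
because we can choose $\varphi$ on the whole cobordism. It is additive
when pairs are glued along parts of their boundaries.

Now let $(V,Z)$ be admissible, $n=\dim V$ and $k\ge1$. Put
\[
U=(V\smallsetminus Z)\times D^k,\qquad m=n+k,\qquad T=V\oplus\RR,
\]
and let $c\colon U\to S(T)$ be given by the inverse stereographic
projection
\[
s(v)=(2v,\,1-|v|^2)/(1+|v|^2).
\]
Split $\partial D^k$ into hemispheres $\partial_-$ and $\partial_+$. An
element of $\pi_kF^g(V,Z)$ is represented by a strict homotopy
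equivalence $f$ of $V\times D^k$ which is the identity over $\partial_-$
and a homeomorphism over $\partial_+$. Its restriction to $U$ is small
at infinity. We put $\theta(f)=\theta(f|U,c)$.

\begin{prop}\label{joinformula}
For the join $F^g(V,Z)\to F^g(V\oplus W,Z')$ we have
\[
\theta(f\times\id_W)=\trf_W\,\theta(f).
\]
\end{prop}

\begin{proof}
Suppose first that $Z'=Z\times W$. By (B1), both sides are surgery
obstructions of the same normal map $f\times\id$ over
$U\times W\times[0,\infty)$. On the right the control map is
\[
p_1=\big((t+\varphi)\,s(v),\,w\big).
\]
The map $f\times\id_W$ is small at infinity for both
\[
c_2=(s(v),w)/|(s(v),w)|\qquad\text{and}\qquad c_3=s(v,w).
\]
Choose a function $\psi$ which serves for both, and put
$p_i=(t+\psi)c_i$ for $i=2,3$. Then $p_3$ is the control map on the
left. Clearly $p_1\cdot p_2>0$. The product $p_2\cdot p_3$ is a positive
multiple of
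\[
4|v|^2+(1-|v|^2)(1-|v|^2-|w|^2)+2(1+|v|^2)|w|^2,
\]
which equals $(1+|v|^2)^2+(1+3|v|^2)|w|^2$. So Lemma~\ref{control}
applies twice.

For smaller $Z'$ we use the manifold
\[
\big(((V\oplus W)\smallsetminus Z')\times D^k\times I\big)\smallsetminus
\big(Z\times W\times D^k\times1\big).
\]
The product of $f$ with identity maps restricts to it, and so do the
homotopy inverse and the homotopies. They are the identity over
$Z\times W$ and preserve the complement. So the restriction is a proper
homotopy equivalence, small at infinity for $c_3$. It is a cobordism
between the data which define $\theta$ for $Z'$ and for $Z\times W$.
\end{proof}

\subsection{Bijectivity}
Let $\bar U$ be the one point compactification of $V\times D^k$ and let
$\Sigma=\bar U\smallsetminus U$. Since $Z$ has codimension $\ge3$, the
manifold $U$ is simply connected, and it is locally connected and
locally simply connected at all points of $\Sigma$, including the point
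at infinity. Put $Z_1=Z\times\RR\subset T$. The map $c$ extends over
$\bar U$ and gives a $G$-homotopy equivalence $\Sigma\to Z_1\cap S(T)$.
We use it to identify the bounded $K$- and $L$-groups of $\sO\Sigma$
with those of $Z_1$. As $Z_1$ has a trivial factor $\RR^3$, the
hypotheses of (B2) hold. The same is true of the part $\partial_+U$ of
the boundary, which has dimension $\ge6$.

\begin{lem}\label{structures}
Restriction to $U$ is an isomorphism $\pi_kF^g(V,Z)\to\sS(U)$, where the
target is a group under stacking in the direction of $D^k$.
\end{lem}

\begin{proof}
The map is well defined because controlled $h$-cobordisms are trivial,
and it takes addition to stacking. Let $f\colon M\to U$ be a structure.
Regard it as a structure on the triad $(U;\partial_-U,\partial_+U)$,
relative to $\partial_-U$ only. In the surgery sequence for this triad
the normal invariants vanish, since $U$ deforms into $\partial_-U$. The
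relative $L$-groups vanish as well, since $c$ identifies the obstruction
groups of both $U$ and $\partial_+U$ with $L^G_*(Z_1)$. So there is a
homeomorphism $h\colon U\to M$ such that $fh$ is controlled homotopic to
the identity, relative to $\partial_-U$. Then $fh$ extends by the
identity over $\Sigma$. This gives a preimage of $f$.

Suppose that a strict map $f$ gives the trivial structure. Then $f|U$ is
controlled homotopic, relative to the boundary, to a homeomorphism of
$U$. The homotopy extends by the identity over $\Sigma$, so $f$
represents the trivial element of $\pi_kF^g(V,Z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Definition~\ref{theta} gives a homomorphism
$\theta\colon\sS(U)\to L^G_{m+1}(T)$. By Proposition~\ref{joinformula}
and Lemma~\ref{structures}, it remains to show that it is bijective.

Choose the functions $\varphi$ so slowly growing that $\varphi c$ maps
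$U$ into a bounded neighborhood of $Z_1$. For a normal invariant
$g\colon M\to U$, the map $g\times\id$ over $U\times[0,\infty)$ then has
a relative obstruction $\theta'(g)\in L^G_{m+1}(T,Z_1)$, with the
control map of Definition~\ref{theta}. The same applies to $U\times I$.
We obtain a diagram of groups with exact rows
\[
\xymatrix@C=12pt{
\sN(U\times I)\ar[r]\ar[d]^{\theta'}&L^G_{m+1}(Z_1)\ar[r]\ar@{=}[d]&
\sS(U)\ar[r]\ar[d]^{\theta}&\sN(U)\ar[r]\ar[d]^{\theta'}&
L^G_m(Z_1)\ar@{=}[d]\\
L^G_{m+2}(T,Z_1)\ar[r]&L^G_{m+1}(Z_1)\ar[r]&L^G_{m+1}(T)\ar[r]&
L^G_{m+1}(T,Z_1)\ar[r]&L^G_m(Z_1).}
\]
It commutes up to sign. For the outer squares, the reason is that the
boundary of $\theta'(g)$ is the obstruction of $g$ over $U\times0$. The
third square commutes by definition. For the second, let $g$ be a normal
cobordism over $U\times I$ from the identity to a structure $f$, with
obstruction $x$. Then $g\times\id$ over $U\times I\times[0,\infty)$ is a
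null-cobordism of the union of $g$, the map $f\times\id$, and
homeomorphisms. So $\theta(f)$ is the image of $\pm x$.

Let $P\subset S(T)$ be the complement of an open invariant regular
neighborhood of $Z_1\cap S(T)$. It is a compact free $G$-manifold of
dimension $n$ and a deformation retract of $s(V\smallsetminus Z)$. Hence
$\sN(U)=[(P/G)_+\wedge S^k,\GTOP]$. Homotopy invariance and excision
give
\[
L^G_*(T,Z_1)\cong L^G_*(\sO P,\sO\partial P).
\]
Under this isomorphism $\theta'(g)$ becomes the obstruction of the part
of $g\times\id$ over $P\times D^k\times[0,\infty)$, once $g$ is made
transverse to $\partial P\times D^k$. So $\theta'$ is the isomorphism
(B3). The same holds for $U\times I$, with $k+1$ in place of $k$. The
five lemma completes the proof.
\end{proof}

\subsection{Honest automorphisms}
The last step is a version of the comparison between bounded and block
automorphisms in \cite{WW}.

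\begin{proof}[Proof of Theorem~\ref{D}]
For $\hAut$ no colimit is needed. A strict block map $(f_1,f_2)$ of
$V\times\Delta^k$ is made fiber preserving by the linear homotopy from
$f_2$ to the projection. This homotopy is strict and compatible with
faces.

For $\TOP$ we show that the map on $\pi_k$ becomes bijective. A block
class is represented by an equivariant homeomorphism $h$ of
$V\times\RR^k$ which is the identity on $Z\times\RR^k$ and outside
$V\times D^k$. For $t\in I$ consider the linear automorphism
\[
A_t(u,y)=(y+tu,\;(1-t)u-ty)
\]
of $\RR^k\times\RR^k$. Let $h_t=A_t^{-1}(h\times\id)A_t$, a
homeomorphism of $V\times\RR^k\times\RR^k$. We regard $(v,u)$ as a point
of $V\oplus\RR^k$ and $y$ as the block coordinate. The map $h_t$ is the
identity where $|y+tu|>1$. So it extends by the identity when the space
of $y$ is compactified to a disc. Now $h_0$ is the join of $h$ with
$\RR^k$, and $h_1$ preserves $y$. Hence the join of $h$ comes from
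$\pi_k\TOP(V\oplus\RR^k,Z\times\RR^k)$. This proves surjectivity.

For injectivity let $(g_y)$ be a family in $\TOP(V,Z)$, with $y\in\RR^k$
and $g_y=\id$ for $|y|\ge1$. Suppose that its block class is trivial.
Then there is a concordance $h$ on $V\times\RR^k\times\RR$ which is the
identity for $z\le0$ and for $|y|\ge1$, and is
$(v,y,z)\mapsto(g_y(v),y,z)$ for $z\ge1$. Conjugating $h$ by the
translation by $(0,y,z)$ gives a family in
$\TOP(V\oplus\RR^{k+1},Z\times\RR^{k+1})$ with parameters $(y,z)$. It
tends to the identity as $y\to\infty$ or $z\to-\infty$. As $z\to+\infty$
it tends to
\[
(v,u,u')\longmapsto(g_{y+u}(v),u,u').
\]
So this last family is null-homotopic. Replacing $g_{y+u}$ by $g_{y+tu}$
deforms it to the join of $(g_y)$ with $\RR^{k+1}$.
\end{proof}

\end{document}
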